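\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,twoside,centering]{geometry}
\usepackage[arrow,matrix]{xy}
\usepackage{tikz}

\title[On once-punctured closed surfaces]{A short proof of Ladkani's theorem
on once-punctured closed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\per}{per}

\newcommand{\wt}{\widetilde}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Ladkani proved that six features of the Markov quiver are shared by the
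quivers of all once-punctured closed surfaces. We derive all six from the
picture of one flip, without quoting any result on potentials or cluster
algebras of surfaces. The non-degeneracy of the potential and the finite
dimension of its Jacobian algebra each come down to a single identity.
\end{abstract}

\maketitle

Triangulating a torus with one puncture produces the Markov quiver
\[
\xymatrix@=1pc{
& {\bullet} \ar@<-0.5ex>[ddl] \ar@<0.5ex>[ddl] \\ \\
{\bullet} \ar@<-0.5ex>[rr] \ar@<0.5ex>[rr]
&& {\bullet} \ar@<-0.5ex>[uul] \ar@<0.5ex>[uul]
}
\]
which is a standard source of counterexamples in cluster
theory~\cite{BFZ05,BDP14,Muller13,Plamondon13}. Ladkani showed that its
behavior persists in every genus. This note gives a simpler proof of that
result, the main theorem of~\cite{Ladkani13}.

\begin{theorem*}
Triangulate a closed oriented surface of genus $g \geq 1$ with one puncture,
and let $Q$ be the adjacency quiver. Then:
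\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item \label{it:deg}
Every vertex of $Q$ has in-degree $2$ and out-degree $2$;
\item \label{it:A}
The cluster algebra $\cA(Q)$ is a non-Noetherian ring;
\item \label{it:U}
$\cA(Q)$ differs from the upper cluster algebra $\cU(Q)$;
\item \label{it:green}
No mutation sequence of $Q$ is maximal green, or even reddening;
\item \label{it:reach}
$Q$ carries a non-degenerate potential whose cluster category is
$\Hom$-finite and contains a cluster-tilting object that cannot be reached
by mutations from the canonical one;
\item \label{it:P}
$Q$ lies outside the class $\cP$ of Kontsevich and Soibelman.
\end{enumerate}
\end{theorem*}

Most of the work behind the original proof lies in
parts~\eqref{it:green} and~\eqref{it:reach}. These rest on
Labardini's theorem on flips~\cite{Labardini09}, on the finite-dimensionality
theorem of~\cite{Ladkani12}, on a second potential to which a criterion
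of~\cite{BDP14} is applied, and on the piecewise linear mutation rule for
indices~\cite{DehyKeller08}. Some of these steps have since been revisited.
Geuenich, Labardini and Miranda~\cite{GLM20} treated the potentials of
once-punctured surfaces directly. Mizuno~\cite[Theorem~5.5]{Mizuno18}
proved~\eqref{it:green} using matrices attached to mutation networks.
Grabowski and Pressland~\cite[\S2]{GP18} explained the unreachable objects of
the Markov quiver by means of gradings.

Our proof is simpler in the following ways.
\begin{itemize}
\item
The proofs of finite-dimensionality in~\cite{Ladkani12,GLM20} sort the paths
into types and establish zero relations for them. We show only that every long
path equals a longer one, which follows from one
identity~\eqref{e:longer}.
\item
The mutation of the potential is reduced by one explicit
substitution~\eqref{e:theta}.
\item
Indices are replaced by an Euler characteristic. It is additive on all
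triangles, so no mutation rule is needed.
\item
Part~\eqref{it:green} is a count of arrows at one frozen vertex.
\item
Part~\eqref{it:A} follows from a minimum principle, with no description of
the cluster variables and no use of the Laurent phenomenon.
\end{itemize}
Parts~\eqref{it:deg}, \eqref{it:U} and~\eqref{it:P} already had short proofs
in~\cite{Ladkani13}, and for these we keep the original ideas. Further credit
is given along the way. The only substantial results we quote are the general
foundations of quivers with potentials and cluster
categories~\cite{Amiot09,DWZ08,KellerYang11}. They are needed only
for~\eqref{it:reach}, and are stated where they are used.

Section~\ref{sec:comb} describes the flip and proves~\eqref{it:deg}.
Parts~\eqref{it:A} and~\eqref{it:U} are treated in Section~\ref{sec:UA}, and
parts~\eqref{it:green}, \eqref{it:reach} and~\eqref{it:P} in
Sections~\ref{sec:green}, \ref{sec:reach} and~\ref{sec:P}, respectively.

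\section{Combinatorics of the quivers}
\label{sec:comb}

Let $T$ be an ideal triangulation, in the sense of~\cite{FST08}, of a surface
as in the theorem. By Euler's formula it has $n=6g-3$ arcs and $4g-2$
triangles, hence
\[
N = 12g-6 \geq 6
\]
corners. No triangle is self-folded, because a folded side joins two different
punctures. Thus each triangle has three distinct sides, and each arc belongs to
two distinct triangles.

Let $Q_T$ be the quiver whose vertices are the arcs, with one arrow $i \to j$
for each corner in which $j$ follows $i$ counterclockwise around the puncture.
We compose arrows from left to right. Each triangle gives a $3$-cycle, and one
turn around the puncture gives a cycle $\omega$. As
in~\cite{Ladkani12,Ladkani13}, we consider the successor $\phi(\alpha)$ of an
arrow $\alpha$ in its triangle and its successor $\psi(\alpha)$ in $\omega$.

\begin{prop} \label{p:quiver}
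The quiver $Q_T$ has the following properties.
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item
Every vertex has in-degree and out-degree $2$. The arrows that can follow
$\alpha$ in a path are $\phi(\alpha)$ and $\psi(\alpha)$.
\item
The cycle $\omega$ contains each of the $N$ arrows exactly once. In particular,
there is a path from any vertex to any other.
\item
There are no loops or $2$-cycles, so $Q_T$ is the adjacency quiver of $T$.
\end{enumerate}
\end{prop}
\begin{proof}
Each of the two triangles at an arc supplies one incoming and one outgoing
arrow. The arrows $\phi(\alpha)$ and $\psi(\alpha)$ lie on opposite sides of the
arc where $\alpha$ ends. This gives~(i), and~(ii) holds since all corners are at
the same puncture. A triangle has distinct sides, so it contains no loop or
$2$-cycle. A $2$-cycle $\alpha\beta$ would therefore have $\beta=\psi(\alpha)$
and $\alpha=\psi(\beta)$, forcing $N=2$.
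\end{proof}

This proves part~\eqref{it:deg}. Now fix an arc $k$, and write the $3$-cycles
of its two triangles as
\[
i_s \xrightarrow{\;a_s\;} k \xrightarrow{\;b_s\;} j_s
\xrightarrow{\;c_s\;} i_s \qquad (s=1,2).
\]
These triangles form a quadrilateral. Some of its sides may be the same arc, but
none is $k$, and the six arrows are distinct. The \emph{flip} at $k$ replaces
$k$ by the other diagonal, again labeled $k$, and gives a triangulation $T'$ of
the same surface. We name the new arrows as in Figure~\ref{fig:flip}.

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.9]
\foreach \s in {0,7} {
  \begin{scope}[xshift=\s cm]
  \draw (-2.5,0)--(0,2)--(2.5,0)--(0,-2)--cycle;
  \node at (-1.5,1.25) {$i_1$};  \node at (1.5,1.25) {$j_2$};
  \node at (-1.5,-1.25) {$j_1$}; \node at (1.5,-1.25) {$i_2$};
  \end{scope}
}
\draw (0,2)--node[right]{$k$}(0,-2);
\node at (-0.32,1.3) {$a_1$};  \node at (0.32,1.3) {$b_2$};
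\node at (-0.32,-1.3) {$b_1$}; \node at (0.32,-1.3) {$a_2$};
\node at (-1.85,0) {$c_1$};    \node at (1.85,0) {$c_2$};
\draw (4.5,0)--node[above]{$k$}(9.5,0);
\node at (7,1.2) {$[a_1b_2]$}; \node at (7,-1.2) {$[a_2b_1]$};
\node at (5.55,0.3) {$a_1^*$};  \node at (8.45,0.3) {$b_2^*$};
\node at (5.55,-0.3) {$b_1^*$}; \node at (8.45,-0.3) {$a_2^*$};
\end{tikzpicture}
\caption{The triangulations $T$ (left) and $T'$ (right). Each corner carries
the name of its arrow, which runs counterclockwise around the tip of the
corner.}
\label{fig:flip}
\end{figure}

\begin{lemma} \label{l:flip}
The flip has the following effect.
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item
The triangles $a_1b_1c_1$ and $a_2b_2c_2$ are replaced by
$[a_1b_2]b_2^*a_1^*$ and $[a_2b_1]b_1^*a_2^*$.
\item
The cycle $\omega'$ of $T'$ arises from $\omega$ by the replacements
\[
a_1b_2 \mapsto [a_1b_2], \qquad a_2b_1 \mapsto [a_2b_1], \qquad
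c_1 \mapsto b_1^*a_1^*, \qquad c_2 \mapsto b_2^*a_2^* .
\]
\item
$Q_{T'}$ is the mutation of $Q_T$ at $k$. Hence Proposition~\ref{p:quiver}
applies to every quiver in the mutation class of $Q_T$.
\end{enumerate}
\end{lemma}
\begin{proof}
Claims~(i) and~(ii) are read off Figure~\ref{fig:flip}. Mutation adds the four
arrows $[a_sb_t] \colon i_s \to j_t$, replaces $a_s,b_s$ by their reverses
$a_s^*,b_s^*$, and cancels $2$-cycles. Cancelling $[a_sb_s]$ against $c_s$ for
$s=1,2$ leaves $Q_{T'}$, which has no further $2$-cycles.
\end{proof}

From now on $Q=Q_T$.

\section{On the cluster algebra and the upper cluster algebra}
\label{sec:UA}

Let $(t_1,\dots,t_n)$ be the initial cluster. The ring $\cA(Q)$ is generated by
all the cluster variables, and $\cU(Q)$ consists of the elements of
$\bQ(t_1,\dots,t_n)$ that are Laurent polynomials over $\bZ$ in every cluster.
By Lemma~\ref{l:flip}, we can accompany mutations of seeds by flips, and every
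exchange relation reads
\begin{equation} \label{e:exchange}
x_k x'_k = x_{i_1}x_{i_2} + x_{j_1}x_{j_2} .
\end{equation}
By induction, each cluster variable is homogeneous of degree $1$, and is a ratio
of non-zero polynomials in $t_1,\dots,t_n$ with non-negative coefficients. So
$\cA(Q)$ is non-negatively graded, with $\bZ$ in degree $0$. The use of this
grading goes back to~\cite{BFZ05} and~\cite[\S11.2]{Muller13}.

\begin{prop}
The ring $\cA(Q)$ is not Noetherian.
\end{prop}
\begin{proof}
For a non-zero rational function $x$, let $d(x)$ be the $t_1$-degree of its
numerator minus that of its denominator. By positivity, leading terms do not
cancel in~\eqref{e:exchange}, so
\begin{equation} \label{e:trop}
d(x_k) + d(x'_k) =
\max \{ d(x_{i_1})+d(x_{i_2}), \; d(x_{j_1})+d(x_{j_2}) \} .
\end{equation}

Suppose that the ideal generated by all cluster variables is generated by
finitely many of them. Taking components of degree $1$, we see that every
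cluster variable is a $\bZ$-linear combination of these. Hence $d$ is bounded
above on cluster variables, and we can choose a seed maximizing
$\sum_i d(x_i)$. In this seed $d(x'_k) \leq d(x_k)$ for every $k$, so
\[
2d(x_k) \geq d(x_{j_1}) + d(x_{j_2}) .
\]
Thus if $i \mapsto d(x_i)$ attains its minimum at $k$, it also does so at the
ends $j_1,j_2$ of the arrows leaving $k$. Following $\omega$, we find that $d$
is constant on this cluster. By~\eqref{e:trop} it is then constant on every
cluster. But $d(t_1)=1$ and $d(t_2)=0$.
\end{proof}

For part~\eqref{it:U} we use the sum of angles of~\cite[\S2]{Ladkani13}, where
the idea is credited to Berenstein and Retakh. In Penner's
coordinates~\cite{Penner87} it is the length of the horocycle around the
puncture.

\begin{prop}
$\cA(Q) \neq \cU(Q)$.
\end{prop}
\begin{proof}
For a cluster $(x_i)$ accompanied by a triangulation, put
\[
h = \sum_{\text{triangles } \{i,j,k\}}
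\frac{x_i^2+x_j^2+x_k^2}{x_i x_j x_k} .
\]
The two triangles at an arc $k$ contribute
\[
\sum_{s=1}^2 \left( \frac{x_k}{x_{i_s}x_{j_s}}
+ \frac{1}{x_k}\Bigl(\frac{x_{i_s}}{x_{j_s}}+\frac{x_{j_s}}{x_{i_s}}\Bigr)
\right)
= \frac{x_k}{x_{i_1}x_{j_1}} + \frac{x_k}{x_{i_2}x_{j_2}}
+ \frac{x'_k}{x_{i_1}x_{j_2}} + \frac{x'_k}{x_{i_2}x_{j_1}} ,
\]
where we used~\eqref{e:exchange}. The two triangles after the flip are obtained
by interchanging $x_k$ with $x'_k$ and $j_1$ with $j_2$. This preserves
both~\eqref{e:exchange} and the right hand side. Hence $h$ is the same for all
seeds, and so $h \in \cU(Q)$. Being non-zero and homogeneous of degree $-1$, it
is not in $\cA(Q)$.
\end{proof}

\section{On green sequences}
\label{sec:green}

Frame $Q$ by adding a frozen vertex $i'$ and an arrow $i \to i'$ for each vertex
$i$. A sequence of mutations at non-frozen vertices is \emph{reddening} if in the
end no arrow goes from a non-frozen vertex to a frozen one. Maximal green
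sequences are reddening by definition~\cite{BDP14}. The count below is an
elementary counterpart of the invariants
in~\cite[Example~4.3]{Plamondon13} and~\cite{Mizuno18}.

\begin{prop}
$Q$ has no reddening sequence.
\end{prop}
\begin{proof}
Fix a frozen vertex $v$. Count the arrows from non-frozen vertices to $v$, minus
those in the opposite direction. Initially the count is $1$.

Suppose that we mutate at $k$ and that there are $r \geq 0$ arrows $k \to v$ and
none back. Reversing them lowers the count by $2r$. By Lemma~\ref{l:flip},
exactly two arrows enter $k$ from non-frozen vertices, and composing with them
raises the count by $2r$. Cancelling $2$-cycles has no effect. The case of arrows
$v \to k$ is symmetric. So the count is always $1$, and some arrow from a
non-frozen vertex always ends at $v$.
\end{proof}

\section{On the potential and its cluster category}
\label{sec:reach}

We work over any field. Let $\Delta$ be the sum of the $3$-cycles of the
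triangles of $T$, and consider Labardini's potential~\cite{Labardini09}
\[
W = W_T = \Delta - \omega .
\]
Its Jacobian algebra is the quotient of the complete path algebra by the closure
of the ideal generated by the cyclic derivatives $\partial_\gamma W$. The idea of
lengthening paths indefinitely is taken from~\cite{Ladkani12}. Here we apply it
to all long paths at once.

\begin{prop} \label{p:findim}
The Jacobian algebra of $(Q,W)$ is finite-dimensional.
\end{prop}
\begin{proof}
Write $\equiv$ for congruence modulo the ideal generated by the
$\partial_\gamma W$. Each arrow $\gamma$ occurs once in $\Delta$ and once in
$\omega$, so
\[
\phi(\gamma)\phi^2(\gamma) \equiv
\psi(\gamma)\psi^2(\gamma)\cdots\psi^{N-1}(\gamma) .
\]
Thus every path of the form $\alpha\phi(\alpha)$ is congruent to a path of length
$N-1>2$.

We claim that any path $p$ of length greater than $N$ is congruent to a longer
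path. This is clear if $p$ has a subpath $\alpha\phi(\alpha)$. Otherwise $p$ runs
along $\omega$, so its first $N+1$ arrows form a path
\begin{equation} \label{e:longer}
\gamma \cdot \psi(\gamma)\cdots\psi^{N-1}(\gamma) \cdot \gamma
\;\equiv\; \gamma\phi(\gamma) \cdot \phi^2(\gamma)\gamma .
\end{equation}
Both factors on the right have the form $\alpha\phi(\alpha)$, so their product is
congruent to a path of length $2N-2>N+1$. This proves the claim.

By iteration, $p$ is congruent to arbitrarily long paths, so it lies in the
closure of the ideal. The paths of length at most $N$ therefore span the Jacobian
algebra.
\end{proof}

We recall mutation of quivers with potentials from~\cite{DWZ08}. Rotate the terms
of $W$ so that none starts at $k$. Let $\wt{Q}$ be the quiver obtained by mutating
at $k$ without cancelling $2$-cycles, and let
\[
\wt{W} = [W] + \sum_{s,t} [a_sb_t]\, b_t^* a_s^* ,
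\]
where $[W]$ arises from $W$ by replacing each $a_sb_t$ by $[a_sb_t]$. Up to right
equivalence, that is, up to an isomorphism of complete path algebras fixing the
vertices and rotation of cycles, $(\wt{Q},\wt{W})$ is the direct sum of a trivial
part and a reduced part. The former is a sum of $2$-cycles with no common arrows,
and the latter has no terms of length $2$. The reduced part is the
\emph{mutation} at $k$. It is well defined on right equivalence
classes~\cite[Theorems~4.6 and~5.2]{DWZ08}. A potential is \emph{non-degenerate}
if no iterated mutation has a $2$-cycle in its quiver.

The next statement is a case of Labardini's theorem~\cite{Labardini09}. Cutting
$\omega$ at $c_1$ and $c_2$, as we do, is also the first step in~\cite[\S3]{GLM20}.

\begin{prop} \label{p:nondeg}
The mutation of $(Q_T,W_T)$ at $k$ is $(Q_{T'},W_{T'})$. Hence $W$ is
non-degenerate.
\end{prop}
\begin{proof}
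Put $u_s=[a_sb_s]$ and $p_s=b_s^*a_s^*$. The quiver $\wt{Q}$ is $Q_{T'}$ together
with the four arrows $c_1,u_1,c_2,u_2$. The cycle $\omega$ passes through $k$ only
along $a_1b_2$ and $a_2b_1$. So, up to rotation, $[\omega]=c_1yc_2z$ with paths
$y,z$ in $Q_{T'}$ of total length $N-4$. Let $\Delta'$ be the sum of the triangles
of $T'$. By Lemma~\ref{l:flip}, up to rotation,
\begin{align*}
W_{T'} &= \Delta' - p_1yp_2z , \\
\wt{W} &= \Delta' + (c_1+p_1)u_1 + (c_2+p_2)u_2 - c_1yc_2z .
\end{align*}
Consider the substitution $\theta$ that fixes the arrows of $Q_{T'}$ and sends
\begin{equation} \label{e:theta}
c_s \mapsto c_s+p_s, \qquad u_1 \mapsto u_1 - yc_2z, \qquad
u_2 \mapsto u_2 + zp_1y .
\end{equation}
It changes arrows only by parallel paths of length at least $2$, so it is an
automorphism of the complete path algebra. Expanding gives
\[
\theta(c_1u_1+c_2u_2+W_{T'})
= \wt{W} + (c_2zp_1y - p_1yc_2z) + (p_2zp_1y - p_1yp_2z) ,
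\]
and each bracket is a difference of two rotations of one cycle. Thus $\wt{W}$ has
trivial part $c_1u_1+c_2u_2$ and reduced part $W_{T'}$. By induction, every
iterated mutation comes from a triangulation, so its quiver has no $2$-cycles.
\end{proof}

Let $\Gamma=\bigoplus_i \Gamma_i$ be the complete Ginzburg dg algebra of $(Q,W)$,
where $\Gamma_i=e_i\Gamma$. Let $S_i$ be its simple modules and put
$S=\bigoplus_i S_i$. The dg modules with finite-dimensional total homology form a
thick subcategory $\cD$ of the perfect derived category $\per\Gamma$. The
\emph{cluster category} is $\cC=\per\Gamma/\cD$, and $\Sigma$ denotes the
suspension. The following facts hold for any non-degenerate potential with
finite-dimensional Jacobian algebra. They apply here by
Propositions~\ref{p:findim} and~\ref{p:nondeg}.
\begin{enumerate}
\renewcommand{\theenumi}{C\arabic{enumi}}
\item \label{it:C1}
$\cC$ is $\Hom$-finite and $2$-Calabi-Yau, and $\Gamma$ is a cluster-tilting
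object in it, called the canonical one (\cite{Amiot09}; see the appendix
of~\cite{KellerYang11} for the complete setting).
\item \label{it:C2}
The $S_i$ generate $\cD$ as a triangulated category. For $m=0,1,2,3$, the
dimension of $\Hom_{\per\Gamma}(S_i,\Sigma^m S)$ is respectively $1$, the
in-degree of $i$, the out-degree of $i$, and $1$. For other $m$ it is
zero~\cite[Lemma~2.15 and the proof of Theorem~2.19]{KellerYang11}.
\item \label{it:C3}
Let $U=\bigoplus_i U_i$ be obtained from $\Gamma$ by a sequence of mutations.
Mutation at $k$ replaces $U_k$ by an object $U_k^*$ lying in a triangle
\[
U_k \to \bigoplus_{k \to j} U_j \to U_k^* \to \Sigma U_k .
\]
The sum runs over the arrows leaving $k$ in the quiver obtained from $Q$ by the
same sequence~\cite[Theorem~3.2 and~\S4]{KellerYang11}.
\end{enumerate}
Opposite conventions interchange incoming and outgoing arrows, which makes no
difference below.

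We now lift the grading of Section~\ref{sec:UA} to $\cC$. That gradings correspond
to additive functions on $\cC$, whose sign is reversed by $\Sigma$, was observed
in~\cite{Grabowski15,GP18}, building on~\cite{Palu09}. In our case the function
can be written down directly.

\begin{prop}
No sequence of mutations takes $\Gamma$ to the cluster-tilting object
$\Sigma\Gamma$.
\end{prop}
\begin{proof}
For $M \in \per\Gamma$ define
\[
\chi(M) = \sum_{m \in \bZ} (-1)^m \dim \Hom_{\per\Gamma}(M,\Sigma^m S) .
\]
The sum is finite because $M$ is perfect. The function $\chi$ is additive on
triangles, and $\chi(\Gamma_i)=1$. By~\eqref{it:C2} we have
$\chi(S_i)=1-2+2-1=0$, so $\chi$ vanishes on $\cD$. An isomorphism in $\cC$ is a
fraction of morphisms with cones in $\cD$, and every triangle of $\cC$ is
isomorphic to the image of a triangle of $\per\Gamma$. Hence $\chi$ is well
defined and additive on $\cC$.

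The middle term in~\eqref{it:C3} has exactly two summands, by Lemma~\ref{l:flip}.
So if $\chi(U_i)=1$ for all $i$, then $\chi(U_k^*)=2-1=1$. By induction
$\chi(U)=n$ for every $U$ reachable from $\Gamma$, whereas
$\chi(\Sigma\Gamma)=-n$.
\end{proof}

Together with~\eqref{it:C1} and Proposition~\ref{p:nondeg}, this proves
part~\eqref{it:reach}.

\section{On the class $\cP$}
\label{sec:P}

A \emph{triangular extension} of two non-empty quivers is their disjoint union
together with any number of arrows from the first to the second. The class $\cP$
of~\cite[\S8.4]{KS08} is the smallest class that contains the one-vertex quiver
without arrows and is closed under mutations and triangular extensions. We finish
with the argument of~\cite[\S4]{Ladkani13}.

\begin{prop}
$Q \notin \cP$.
\end{prop}
\begin{proof}
By Lemma~\ref{l:flip} and Proposition~\ref{p:quiver}, every quiver in the mutation
class of $Q$ has $n \geq 3$ vertices and a path from any vertex to any other. So it
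is neither the one-vertex quiver nor a triangular extension. If we remove this
mutation class from $\cP$, the remaining class still contains the one-vertex quiver
and is closed under both operations. By minimality, nothing was removed.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Amiot09}
C.~Amiot, \emph{Cluster categories for algebras of global dimension 2 and quivers
with potential}, Ann. Inst. Fourier \textbf{59} (2009), 2525--2590.

\bibitem{BFZ05}
A.~Berenstein, S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras III: Upper bounds
and double Bruhat cells}, Duke Math. J. \textbf{126} (2005), 1--52.

\bibitem{BDP14}
T.~Br\"ustle, G.~Dupont and M.~P\'erotin, \emph{On maximal green sequences},
Int. Math. Res. Not. (2014), 4547--4586.

\bibitem{DehyKeller08}
R.~Dehy and B.~Keller, \emph{On the combinatorics of rigid objects in
2-Calabi-Yau categories}, Int. Math. Res. Not. (2008), Art. ID rnn029.

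\bibitem{DWZ08}
H.~Derksen, J.~Weyman and A.~Zelevinsky, \emph{Quivers with potentials and their
representations I: Mutations}, Selecta Math. \textbf{14} (2008), 59--119.

\bibitem{FST08}
S.~Fomin, M.~Shapiro and D.~Thurston, \emph{Cluster algebras and triangulated
surfaces I: Cluster complexes}, Acta Math. \textbf{201} (2008), 83--146.

\bibitem{GLM20}
J.~Geuenich, D.~Labardini-Fragoso and J.~L. Miranda-Olvera, \emph{Quivers with
potentials associated to triangulations of closed surfaces with at most two
punctures}, arXiv:2008.10168.

\bibitem{Grabowski15}
J.~E. Grabowski, \emph{Graded cluster algebras}, J. Algebraic Combin. \textbf{42}
(2015), 1111--1134.

\bibitem{GP18}
J.~E. Grabowski and M.~Pressland, \emph{Graded Frobenius cluster categories},
Doc. Math. \textbf{23} (2018), 49--76.

\bibitem{KellerYang11}
B.~Keller and D.~Yang, \emph{Derived equivalences from mutations of quivers with
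potential}, Adv. Math. \textbf{226} (2011), 2118--2168.

\bibitem{KS08}
M.~Kontsevich and Y.~Soibelman, \emph{Stability structures, motivic
Donaldson-Thomas invariants and cluster transformations}, arXiv:0811.2435.

\bibitem{Labardini09}
D.~Labardini-Fragoso, \emph{Quivers with potentials associated to triangulated
surfaces}, Proc. Lond. Math. Soc. \textbf{98} (2009), 797--839.

\bibitem{Ladkani12}
S.~Ladkani, \emph{On Jacobian algebras from closed surfaces}, arXiv:1207.3778.

\bibitem{Ladkani13}
S.~Ladkani, \emph{On cluster algebras from once punctured closed surfaces},
arXiv:1310.4454.

\bibitem{Mizuno18}
Y.~Mizuno, \emph{Jacobian matrices of Y-seed mutations}, arXiv:1805.00044.

\bibitem{Muller13}
G.~Muller, \emph{Locally acyclic cluster algebras}, Adv. Math. \textbf{233} (2013),
207--247.

\bibitem{Palu09}
Y.~Palu, \emph{Grothendieck group and generalized mutation rule for 2-Calabi-Yau
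triangulated categories}, J. Pure Appl. Algebra \textbf{213} (2009), 1438--1449.

\bibitem{Penner87}
R.~C. Penner, \emph{The decorated Teichm\"uller space of punctured surfaces},
Comm. Math. Phys. \textbf{113} (1987), 299--339.

\bibitem{Plamondon13}
P.-G. Plamondon, \emph{Generic bases for cluster algebras from the cluster
category}, Int. Math. Res. Not. (2013), 2368--2420.

\end{thebibliography}

\end{document}
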